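# A reliability law for weak simulation with tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanotte, Merro and Tini proved that their weak simulation quasimetric on wireless networks is non-expansive: the tolerances of parallel components add up. We replace the sum by a reliability polynomial, which accounts for the faults that the network masks. The new bound is optimal for all parameters. It is never worse than the sum, and it can be exponentially small in the number of components where the sum is vacuous. For non-probabilistic ideal components and a deterministic specification, it is the exact worst case in every synchronisation context. We also determine the exact tolerance of gossip networks on arbitrary topologies, with collisions and random delays.

## 1. Introduction

### Previous results

Let $\mathbf d$ be the weak simulation quasimetric of [1], the asymmetric version of the weak bisimulation metric of [2]. Thus $\mathbf d(M,N)\le p$ means that $N$ simulates $M$ with tolerance $p$. The composition theorem of [1] (Theorem 2.15) states that $\mathbf d(M_i,N_i)\le p_i$ implies
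$$\mathbf d(M_1|\cdots|M_k,\;N_1|\cdots|N_k)\le \min(1,\,p_1+\dots+p_k).\tag{1}$$
Combined with message-propagation laws, it gives upper bounds on the tolerances of six gossip networks.

Compositionality of weak metrics is studied further in [3,4]. For the strong bisimulation metric, Gebler, Larsen and Tini [5] obtained the tight bound $p_1+p_2-p_1p_2$ for parallel composition. Castiglioni [6] studies that bound for trace and testing metrics. Both it and (1) are at least $\max_i p_i$, and both tend to $1$ when many components have a fixed positive tolerance.

### New results

A *fault structure* is a nonempty family $\mathcal A$ of subsets of $[k]=\{1,\dots,k\}$ that is closed under supersets. Its members are the admissible sets of healthy components. Let the random set $\mathbf A$ contain each $i$ independently with probability $1-p_i$, and put
$$U_{\mathcal A}(p)=\Pr[\mathbf A\notin\mathcal A]=\sum_{A\notin\mathcal A}\ \prod_{i\in A}(1-p_i)\prod_{i\notin A}p_i .$$
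Let $N^{\mathcal A}$ be the network $N$ in which components may at any time start to behave arbitrarily, provided the healthy ones still form a member of $\mathcal A$. Section 3 gives the formal definition. We say that $N$ *masks* $\mathcal A$ if $\mathbf d(N^{\mathcal A},N)=0$.

**Theorem 1 (reliability law).** Let $M=M_1|\cdots|M_k$ and $N=N_1|\cdots|N_k$ have the same links between components, and let $\mathbf d(M_i,N_i)\le p_i$ for all $i$. For every fault structure $\mathcal A$ and every specification $D$,
$$\mathbf d(M,D)\le U_{\mathcal A}(p)+\mathbf d(N^{\mathcal A},D).$$
Moreover:

- **(a)** With no masking assumption, $\mathbf d(M,N)\le 1-\prod_i(1-p_i)$.
- **(b)** If $N$ masks $\mathcal A$, then $\mathbf d(M,N)\le U_{\mathcal A}(p)$. If $\mathcal A$ allows any $f$ of the components with $p_i>0$ to be faulty, then
$$U_{\mathcal A}(p)\le \frac{(p_1+\dots+p_k)^{f+1}}{(f+1)!}.$$
If in addition $f\ge\sum_i p_i+\gamma k$ with $\gamma>0$, then $U_{\mathcal A}(p)\le e^{-2\gamma^2k}$.
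- **(c)** The bound in (a) is attained for every $p$. The bound $U_{\mathcal A}(p)$ in (b) is attained for every $\mathcal A$ and $p$, using one additional component that is common to $M$ and $N$ and is never faulty.

Inequality (1) is the case $f=0$ of the displayed estimate in (b). Part (a) is the weak analogue of the bound in [5]. The main novelty is the law for general $\mathcal A$, under which composition can *reduce* tolerance. I know of no earlier law of this kind for simulation or bisimulation metrics.

The hypothesis on links holds in all applications in [1]. Without some such hypothesis even (1) fails, as shown in Section 5.

We also prove the following.

- The law holds for all synchronised products of probabilistic transition systems (Theorem 4).
- It has a converse in every such product. For non-probabilistic ideal components and a deterministic specification, the worst-case tolerance is exactly a polynomial $U_{\mathcal A}(p)$ (Theorem 5).
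- It gives a message-propagation law for arbitrary topologies and black-box relays (Corollary 8).
- The gossip tolerances bounded in [1] have an exact formula on every topology (Theorem 9).

### Credit for ideas

Product couplings are used in [5]. Reliability polynomials go back to Moore and Shannon [7]. Defining masking by simulation follows [8].

The principle that a fault-tolerant combiner amplifies closeness is known in cryptography [9,10,11]. Those results concern distinguishing advantage. Here the distance is branching-time, components are nondeterministic and have silent moves, and the challenger sees the state of all components.

The connection between gossip and percolation is classical [12].

## 2. The quasimetric

A *probabilistic labelled transition system* (pLTS) has a set $S$ of states and an alphabet $\Lambda$ of visible labels. Its transitions have the form $x\xrightarrow{a}\Delta$, where $a\in\Lambda\cup\{\tau\}$ and $\Delta$ is a finitely supported distribution on $S$. We write $\overline x$ for the Dirac distribution at $x$. We adjoin a state $\bot\notin S$ with no transitions.

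An *$a$-move* of $x\in S\cup\{\bot\}$ is one of the following:

- the target of an $a$-transition of $x$;
- $\overline x$, if $a=\tau$ (*idling*);
- $\overline\bot$ (*giving up*).

In an *$a$-step* from a distribution, each state in the support makes an $a$-move, chosen at random from finitely many. A *weak transition* $\Delta\Rightarrow_a\Theta$ is a finite sequence of steps. All of them are $\tau$-steps, except for exactly one $a$-step if $a$ is visible. Padding with idle steps shows that weak transitions are closed under finite convex combinations.

Extend any $c:S\times S\to[0,1]$ by $c(\bot,\cdot)=0$ and $c(x,\bot)=1$ for $x\in S$. Let $K_c(\Delta,\Theta)$ be the minimum of $\mathbb E_\omega c$ over couplings $\omega$ of $\Delta$ and $\Theta$. It is monotone in $c$ and jointly convex in $(\Delta,\Theta)$. Define
$$F(c)(x,y)=\sup_{x\xrightarrow{a}\Delta}\ \inf_{\overline y\Rightarrow_a\Theta}K_c(\Delta,\Theta),\qquad \sup\emptyset=0 .$$
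Let $\mathbf d$ be the least fixed point of the monotone map $F$. By the Knaster–Tarski theorem,
$$F(c)\le c\quad\Longrightarrow\quad \mathbf d\le c.\tag{2}$$
When we apply (2), unspecified values of $c$ are $1$.

The value $\mathbf d(x,y)$ depends only on states reachable from $x$ and $y$. We can therefore compare states of different systems in their disjoint union. Lemma 6 will show that on wireless networks $\mathbf d$ is the quasimetric of [1]. The next proof follows [1, Appendix A].

**Lemma 2.** $\mathbf d(x,x)=0$, and $\mathbf d$ satisfies the triangle inequality.

*Proof.* The first claim is (2) with $c(x,x)=0$.

We next show that if $\Delta\Rightarrow_a\Delta'$, then for all $\Theta$ and $\eta>0$ there is $\Theta\Rightarrow_a\Theta'$ with
$$K_{\mathbf d}(\Delta',\Theta')\le K_{\mathbf d}(\Delta,\Theta)+\eta.\tag{3}$$
It suffices to treat a single step. Take an optimal coupling of $\Delta$ and $\Theta$, a pair $(x,y)$ in its support, and a move $\Gamma$ used by $x$. There is $\overline y\Rightarrow_a\Gamma'$ with $K_{\mathbf d}(\Gamma,\Gamma')\le\mathbf d(x,y)+\eta$. Indeed, give up if $\Gamma=\overline\bot$ or $y=\bot$, idle if $x$ idles, and otherwise use $F(\mathbf d)=\mathbf d$. Averaging these responses gives (3), by convexity.

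Now put $c(x,w)=\inf_{y\in S}(\mathbf d(x,y)+\mathbf d(y,w))$, which is at most $\mathbf d(x,w)\le 1$. The inequality $c(x,w)\le\mathbf d(x,y)+\mathbf d(y,w)$ also holds when some arguments are $\bot$. Gluing couplings along their common marginal therefore gives
$$K_c(\Delta,\Phi)\le K_{\mathbf d}(\Delta,\Theta)+K_{\mathbf d}(\Theta,\Phi).$$
Given $x\xrightarrow a\Delta$ and $y$, choose a nearly optimal response $\overline y\Rightarrow_a\Theta$. Answer it by $\overline w\Rightarrow_a\Phi$ using (3). This shows $F(c)\le c$, so $\mathbf d\le c$. ∎

A *path* follows finitely many transitions, each time to a state in the support of the target. Its *trace* is its sequence of visible labels.

A state is *non-probabilistic* if all transitions reachable from it have Dirac targets. It is *deterministic* if, in addition, each reachable state has no $\tau$-transition and at most one transition per label. For deterministic $D$ put $D/\tau=D$. For visible $a$, let $D/a$ be the $a$-successor of $D$, or $\bot$ if there is none.

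**Lemma 3.** Let $D$ be deterministic.

- **(a)** $\mathbf d(x,D)=\sup_{x\xrightarrow a\Delta}\sum_{x'}\Delta(x')\,\mathbf d(x',D/a)$.
- **(b)** $\mathbf d(x,D)=0$ if and only if every trace of $x$ is a trace of $D$.
- **(c)** If $x$ has a path of Dirac transitions whose trace is not a trace of $D$, then $\mathbf d(x,D)=1$.

*Proof.* The weak $a$-transitions of $D$ lead exactly to the mixtures of $\overline{D/a}$ and $\overline\bot$. Among these, $\overline{D/a}$ is optimal. This gives (a).

By (a), distance $0$ propagates forwards along every path, and distance $1$ propagates backwards along Dirac transitions. Since $\mathbf d(x',\bot)=1$, we get (c) and the forward implication of (b). For the reverse implication, apply (2) with $c=0$ on all pairs $(x',D')$ that satisfy trace inclusion and have $D'$ deterministic. ∎

## 3. The reliability law for synchronised products

Let $S_1,\dots,S_k$ be pLTSs with alphabets $\Lambda_1,\dots,\Lambda_k$. A *rule* is a tuple $(a_1,\dots,a_k;a)$, where $a_i\in\Lambda_i\cup\{-\}$ and $a$ is any label, possibly $\tau$. Fix a set of rules, and always add the *internal rules* $(-,\dots,\tau,\dots,-;\tau)$.

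The *product* has state set $S_1\times\dots\times S_k$. A rule yields the transition
$$(x_1,\dots,x_k)\xrightarrow{a}\Delta_1\otimes\dots\otimes\Delta_k$$
whenever $x_i\xrightarrow{a_i}\Delta_i$ for each $a_i\ne-$, and $\Delta_i=\overline{x_i}$ for each $a_i=-$. This format includes CCS and CSP parallel composition, broadcast, hiding and restriction.

Let $S_i^\top$ be $S_i$ with a new state $\top_i$ and the following new transitions:

- a loop $\top_i\xrightarrow b\overline{\top_i}$ for every $b\in\Lambda_i$;
- a *corruption* $s\xrightarrow\tau\overline{\top_i}$ for every $s\in S_i$.

For a tuple $w$ put $H(w)=\{i:w_i\ne\top_i\}$. Given a fault structure $\mathcal A$, restrict the product of the $S_i^\top$ to the tuples with $H(w)\in\mathcal A$, deleting the corruptions that would leave this set. We write $y^{\mathcal A}$ for the tuple $y$ as a state of the restricted system.

**Theorem 4.** If $x_i,y_i\in S_i$ and $\mathbf d(x_i,y_i)\le p_i$ for all $i$, then $\mathbf d(x,y^{\mathcal A})\le U_{\mathcal A}(p)$.

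A tolerance is not the probability of a failure event fixed in advance, so we cannot condition on a set of faulty components. Instead we use $U_{\mathcal A}$, evaluated at the current component distances, as a potential.

*Proof.* Write $U=U_{\mathcal A}$. It has three properties.

1. It is affine in each variable. Hence $\mathbb E\,U(\xi_1,\dots,\xi_k)=U(\mathbb E\xi_1,\dots,\mathbb E\xi_k)$ for independent $\xi_i$.
2. Its partial derivatives on $[0,1]^k$ lie in $[0,1]$. Since $\mathcal A$ is closed under supersets, the $i$-th one is the probability that $\mathbf A\cup\{i\}\in\mathcal A$ and $\mathbf A\setminus\{i\}\notin\mathcal A$.
3. If $H\notin\mathcal A$ and $u_i=1$ for all $i\notin H$, then $U(u)=1$.

For $x_i,w_i\in S_i$ let $e_i(x_i,w_i)=\mathbf d(x_i,w_i)$, computed in $S_i$. Put $e_i(x_i,\top_i)=1$. For $x$ in the ordinary product and $w$ in the restricted system, define
$$c(x,w)=U\big(e_1(x_1,w_1),\dots,e_k(x_k,w_k)\big).$$
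By (2) and property 2, it suffices to prove $F(c)\le c$. Fix $\eta>0$ and a transition $x\xrightarrow a\bigotimes_i\Delta_i$ given by a rule $(a_1,\dots,a_k;a)$.

*Local responses.* For each $i$ we construct a response of $w_i$ in $S_i^\top$ that never gives up. It ends in a distribution $\Theta_i$ that has a coupling $\omega_i$ with $\Delta_i$ satisfying
$$\mathbb E_{\omega_i}e_i\le e_i(x_i,w_i)+\eta.\tag{4}$$
If $a_i=-$, do nothing. If $a_i\neq-$ and $w_i=\top_i$, take the $a_i$-loop, or idle if $a_i=\tau$.

Otherwise choose in $S_i$ a weak transition $\overline{w_i}\Rightarrow_{a_i}\Theta$ with $K_{\mathbf d}(\Delta_i,\Theta)\le\mathbf d(x_i,w_i)+\eta$. Replace giving up by corruption. Mass that would give up at the visible step is corrupted in an extra $\tau$-step just before it. Mass at $\top_i$ takes the $a_i$-loop at the visible step and idles at all other steps. The result $\Theta_i$ is $\Theta$ with $\bot$ renamed to $\top_i$, so (4) holds.

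*The global response.* First work in the unrestricted product of the $S_i^\top$, using independent randomness in the components. If the rule is internal, only one component has a response, and we execute it. Otherwise proceed in three stages:

1. Execute the initial $\tau$-steps of the local responses, one component after another.
2. Execute their visible steps together, using the given rule.
3. Execute their final $\tau$-steps, one component after another.

Stage 2 is possible because every participating component performs an $a_i$-transition with probability one. We obtain $\overline w\Rightarrow_a\bigotimes_i\Theta_i$. This also holds when the rule hides the synchronisation, that is, when $a=\tau$.

In the restricted system, follow the same response, but give up instead of making a forbidden corruption. The set $H$ only shrinks along a run, and $\mathcal A$ is closed under supersets. So the runs that give up are exactly those that would have ended with $H\notin\mathcal A$. The result $\Theta'$ is therefore the image of $\bigotimes_i\Theta_i$ under the map that sends such tuples to $\bot$.

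*The cost.* Use the image of $\bigotimes_i\omega_i$ as the coupling. For a tuple sent to $\bot$, property 3 shows that $U(e_1,\dots,e_k)$ already equals $1$, which is the cost of $\bot$. By properties 1 and 2 and inequality (4),
$$K_c\Big(\bigotimes_i\Delta_i,\Theta'\Big)\le\mathbb E_{\otimes\omega_i}U(e_1,\dots,e_k)=U(\mathbb E_{\omega_1}e_1,\dots,\mathbb E_{\omega_k}e_k)\le c(x,w)+k\eta .$$
Letting $\eta\to0$ completes the proof. ∎

## 4. A converse in every context

Fix the alphabets, the rules, ideal components $y_1,\dots,y_k$ and a deterministic specification $D$. The worst-case tolerance is
$$\Omega(p)=\sup\{\mathbf d(x,D):\ \mathbf d(x_i,y_i)\le p_i\text{ for all }i\},$$
where $x_i$ ranges over states of arbitrary pLTSs with alphabet $\Lambda_i$.

For $A\subseteq[k]$, let $y_A$ have coordinate $y_i$ for $i\in A$ and $\top_i$ otherwise. We regard it as a state of the product without corruption transitions. Put $\varepsilon(A)=\mathbf d(y_A,D)$.

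**Theorem 5.** For every $p\in[0,1]^k$,
$$\mathbb E\,\varepsilon(\mathbf A)\ \le\ \Omega(p)\ \le\ \Pr[\varepsilon(\mathbf A)>0].$$
If the $y_i$ are non-probabilistic, the three quantities are equal.

*Proof.* For the upper bound let $\mathcal A=\{A:\varepsilon(A)=0\}$. If $\mathcal A$ is empty, there is nothing to prove.

Consider a path of $y_{A'}$ with $A'\supseteq A$. Replace every coordinate $i\notin A$ by $\top_i$ throughout, and delete the $\tau$-transitions of those coordinates. Since $\top_i$ can perform every label in $\Lambda_i$, the result is a path of $y_A$ with the same trace. By Lemma 3(b), $\mathcal A$ is a fault structure.

The same operation turns a path of $y^{\mathcal A}$ that ends with healthy set $A\in\mathcal A$ into a path of $y_A$. Hence $\mathbf d(y^{\mathcal A},D)=0$, again by Lemma 3(b). Theorem 4 and the triangle inequality give $\mathbf d(x,D)\le U_{\mathcal A}(p)$.

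For the lower bound, let $x_i$ be a new state whose only transition is
$$x_i\xrightarrow\tau(1-p_i)\overline{y_i}+p_i\overline{\top_i}.$$
Answering by idling shows $\mathbf d(x_i,y_i)\le p_i$. Applying Lemma 3(a) to these $k$ transitions in turn gives $\mathbf d(x,D)\ge\mathbb E\,\varepsilon(\mathbf A)$.

If the $y_i$ are non-probabilistic, so is each $y_A$. Then $\varepsilon(A)\in\{0,1\}$ by Lemma 3(b) and (c), and the bounds coincide. ∎

For probabilistic $y_i$, the two bounds differ by at most a factor independent of $p$, because $\varepsilon$ takes finitely many values.

## 5. Wireless networks

### The calculus

We recall the calculus of [1], working up to structural congruence. A network is a finite parallel composition of nodes $n[P]^{\nu_n}$ with distinct names. The neighbour set $\nu_n$ may contain names outside the network. Among the nodes, adjacency is symmetric and irreflexive.

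Processes are built with time-guarded recursion from
$$\mathsf{nil},\qquad !v.C,\qquad \lfloor?(x).C\rfloor C',\qquad\tau.C,\qquad\sigma.C,$$
where $C$ and $C'$ are finite probabilistic choices of processes. The process $?(x).C$ is a listener that waits indefinitely. We put $\mathsf{snd}\langle v\rangle_q=\tau.(!v.\mathsf{nil}\oplus_q\mathsf{nil})$.

There are four kinds of transition.

- **Internal.** A node running $\tau.C$ continues as $C$. The label is $\tau$.
- **Broadcast.** A node $m$ running $!v.C$ continues as $C$. Each neighbour running $\lfloor?(x).C_1\rfloor C_2$ continues as $C_1\{v/x\}$. The label is $!v\triangleright\nu$, where $\nu$ is the set of neighbours of $m$ outside the network. If $\nu=\emptyset$, the label is $\tau$.
- **Input.** For each outside name $m$, the label $m?v$ is enabled. It has the same effect on the listening neighbours of $m$.
- **Time.** The label $\sigma$ is enabled exactly when no node runs $\tau.C$ or $!v.C$. Then $\sigma.C$ becomes $C$, the listener $\lfloor?(x).C\rfloor C'$ becomes $C'$, and $\mathsf{nil}$ stays.

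As in [1, §3], the outside name *tester* receives but never transmits. Lemmas 6 and 7, and the upper bounds in Theorem 1, hold with or without this convention.

Each network has finitely many transitions with a given label. Its $\tau$-paths have bounded length [1, Proposition 1.9].

**Lemma 6.** On networks, $\mathbf d$ is the least weak simulation quasimetric of [1].

*Proof.* In [1, Definition 2.5], a weak simulation quasimetric is a $[0,1]$-valued function $e$ that vanishes on the diagonal, satisfies the triangle inequality, and has the following property. If $e(M,N)<1$, each $M\xrightarrow a\Delta$ has a response $\overline N\Rightarrow_a\Theta$ with $K_e(\Delta,\Theta)\le e(M,N)$. Responses may split probability mass, as in the proof of [1, Lemma A.2]. They give up only at the visible step, only in states that lack the required transition, and not with probability one.

Let $e$ be such a function. Every network has an input transition, so $e(M,\bot)=1$. Every response in the sense of [1] is a response in our sense. Thus $F(e)\le e$, and $\mathbf d\le e$.

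It remains to show that $\mathbf d$ is such a function. By Lemma 2, only the response property needs proof.

After idle moves are deleted, a weak $a$-transition of a network is a randomised strategy in a fixed finite decision tree. The possible results therefore form a polytope, and the infimum defining $F(\mathbf d)$ is attained.

Any unforced giving up can be replaced by idling or by an available transition. This only moves mass from $\bot$ to networks, so it cannot increase the cost. Finally, a response of cost less than $1$ does not give up with probability one. ∎

### Networks as products

We say that $M=M_1|\cdots|M_k$ and $N=N_1|\cdots|N_k$ have *the same links between components* if the following holds for all $i\ne j$. The set of adjacent pairs $(m,n)$, with $m$ in component $i$ and $n$ in component $j$, is the same in $M$ as in $N$. Internal nodes and internal links may differ.

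For $k=2$, this is automatic if $M_i$ and $N_i$ have the same nodes and the intermediate network $N_1|M_2$, used in the proof in [1], is well formed.

Some hypothesis is necessary. Take
$$M_1=m[\mathsf{nil}]^{\{n\}},\qquad N_1=\mathbf 0,\qquad M_2=N_2=n[!v.\mathsf{nil}]^{\{m\}},$$
where $\mathbf 0$ is the empty network. Both component distances are $0$. However, $M_1|M_2$ can perform $\tau$ and then $\sigma$, whereas $N_1|N_2$ must make a visible output before any $\sigma$. The composite distance is $1$.

Let $S_i$ consist of all networks that have the nodes and neighbour sets of $M_i$ or of $N_i$. Let $\Lambda_i$ be the set of visible labels that occur in $S_i$.

**Lemma 7.** If $M$ and $N$ have the same links between components, then a single set of rules presents both as states of the product of the $S_i$.

*Proof.* Let $B_i$ be the set of nodes of component $i$ that have a neighbour in another component, and let $B=\bigcup_iB_i$. For $m\in B$, let $E(m)$ be its set of neighbours in other components. These data are the same for $M$ and $N$. Besides the internal rules, use the following.

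1. All components perform $\sigma$, or all perform the same $m?v$. The result has that label.
2. If $\nu\cap B=\emptyset$, component $i$ performs $!v\triangleright\nu$ alone. The result has that label.
3. If $m\in B_i$ and $\nu\cap B=E(m)$, component $i$ performs $!v\triangleright\nu$ and all others perform $m?v$. The result is $!v\triangleright(\nu\setminus B)$, read as $\tau$ if $\nu\subseteq B$.

Only broadcasts that leave a component need checking. Suppose that node $m'$ broadcasts in component $i$, with component label $!v\triangleright\nu$. Its neighbours in other components are exactly $\nu\cap B$, so the resulting labels are correct.

If $\nu\cap B=\emptyset$, no other component is affected, as in rule 2. Otherwise rule 3 applies with $m=m'$. Any other $m$ permitted by rule 3 has $E(m)=E(m')$. The input $m?v$ then has the same effect as $m'?v$ in every other component, so no spurious transition arises. ∎

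The system $N^{\mathcal A}$ of the introduction is obtained by applying Section 3 to this product.

### Proof of Theorem 1

The general inequality follows from Lemma 7, Theorem 4 and the triangle inequality.

For (a), take $D=N$ and $\mathcal A=\{[k]\}$, so that $N^{\mathcal A}=N$.

For (b), take $D=N$. In the threshold case, $U_{\mathcal A}(p)$ is at most the probability that at least $f+1$ indices are missing from $\mathbf A$. The union bound gives
$$U_{\mathcal A}(p)\le\sum_{|I|=f+1}\prod_{i\in I}p_i\le\frac{(\sum_ip_i)^{f+1}}{(f+1)!}.$$
Hoeffding's inequality gives the exponential estimate.

For (c), let $M_i=n_i[\mathsf{snd}\langle v\rangle_{p_i}]$ and $N_i=n_i[\mathsf{nil}]$, with equal neighbour sets. Inputs are self-loops in both. Applying (2) with $c(M_i,N_i)=p_i$ and $c(N_i,N_i)=0$ gives $\mathbf d(M_i,N_i)\le p_i$.

*Equality in (a).* Place the $n_i$ on a path and make each adjacent to the tester. Then $N$ is deterministic and has no output. Resolve the $k$ choices of $M$ in turn. With probability $1-\prod_i(1-p_i)$ a visible output is enabled, so Lemma 3 gives equality.

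*Equality in (b).* Let the only neighbour of $n_i$ be $g_i$. Add a common component, which is never corrupted, with the following nodes:

- For each $i$, a guard $g_i$ running $?(x).!v.\mathsf{nil}$.
- For each $I\subseteq[k]$ with $[k]\setminus I\notin\mathcal A$, a gate $h_I$. It is adjacent to the tester and to the $g_i$ with $i\in I$. It waits for $|I|$ messages, then broadcasts $v$ and stops.
- An inert node adjacent to all guards, which keeps the component connected.

The resulting network $N$ is deterministic. Its only transitions are time and input self-loops.

Suppose that some gate broadcasts on a path of $N^{\mathcal A}$, and let $h_I$ be the first to do so. Each guard broadcasts at most once, so every $g_i$ with $i\in I$ has already broadcast. It can only have been triggered by component $i$, which is therefore corrupted. The healthy set is thus contained in $[k]\setminus I\notin\mathcal A$, a contradiction. So no output occurs, and $N$ masks $\mathcal A$ by Lemma 3(b).

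In $M$, resolve the $k$ choices, and let $I$ be the set of senders that are ready to broadcast. With probability $U_{\mathcal A}(p)$, the gate $h_I$ exists. In that event, let those senders broadcast, then their guards, then $h_I$. This is a Dirac path ending in a visible output. Lemma 3(a) and (c) give $\mathbf d(M,N)\ge U_{\mathcal A}(p)$. ∎

## 6. Gossip on arbitrary topologies

In this section the only link leaving a network joins a destination node $z$ to the tester.

### Black-box relays

Let $N=\prod_uN_u$ be a flooding network with one node per component. Sources run $\mathsf{snd}\langle v\rangle_1$, and all other nodes run $?(x).\sigma.\mathsf{snd}\langle x\rangle_1$.

Let $D_{\le t}$ be a deterministic system whose traces are those in which the $(t+1)$-st $\sigma$, if present, is preceded by an output. It specifies a deadline and does not constrain the value delivered.

**Corollary 8.** Let $M=\prod_uM_u$ have the same links between components as $N$, where the $M_u$ are arbitrary networks with $\mathbf d(M_u,N_u)\le p_u$. Then
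$$\mathbf d(M,D_{\le t})\le\Pr[\mathbf A\text{ contains no route of at most }t\text{ hops from a source to }z].$$

*Proof.* Suppose that $A$ contains such a route $u_0,\dots,u_\ell=z$. We may assume that only $u_0$ is a source. Consider any path of $N_A$.

The node $u_0$ broadcasts before the first $\sigma$. If $u_{j-1}$ broadcasts before the $j$-th $\sigma$, then $u_j$ has received some message by that time, so it broadcasts before the $(j+1)$-st. Hence $\varepsilon(A)=0$ by Lemma 3(b). Now apply Theorem 5. ∎

For senders with gossip probabilities $q_u$ adjacent to a perfect forwarder, the bound is $\prod_u(1-q_u)$. This is the tolerance in [1, Theorem 3.1], here obtained from the component distances alone.

### Exact tolerances

An *emitter* is a finite process generated by
$$L::=\mathsf{nil}\ \mid\ !x.\mathsf{nil}\ \mid\ \tau.\textstyle\bigoplus_jq_j{:}L_j\ \mid\ \sigma.\bigoplus_jq_j{:}L_j .$$
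Its *delay* is the random number of $\sigma$-prefixes executed before the broadcast, or $\infty$ if there is no broadcast.

In a *gossip network* $G$, each node $u$ has an emitter $L_u$ and is one of the following:

- a source, running $L_u\{v/x\}$;
- a plain forwarder, running $?(x).\sigma.L_u$;
- a collision-prone forwarder, running $?(x).\lfloor?(y).\mathsf{nil}\rfloor L_u$.

This class contains all six networks studied in [1].

Let the $\delta_u$ be independent delays of the $L_u$. Define broadcast times round by round. For a source, $T_u=\delta_u$. For a forwarder,
$$T_u=\min_{u'\sim u}T_{u'}+1+\delta_u,$$
except that $T_u=\infty$ if $u$ is collision-prone and two neighbours attain the minimum.

Let $D_t$ have the topology of $G$, with $z$ running $\sigma^t.!v.\mathsf{nil}$ and all other nodes running $\mathsf{nil}$. For a finitely supported distribution $\pi$ on $\mathbb N$, define $D_\pi$ in the same way, with $z$ running $\tau.\bigoplus_t\pi_t{:}\sigma^t.!v.\mathsf{nil}$.

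The networks DONE of [1] differ from these by one Dirac $\tau$-transition before the output. By (2), they are at distance $0$ from them in both directions, so they give the same tolerances.

Call a network *stable* if it has no $\tau$-transition.

**Theorem 9.** Let $G$ be a gossip network.

- **(a)** For every $t\in\mathbb N$,
$$\mathbf d(D_t,G)=\mathbf d(G,D_t)=1-\Pr[T_z=t].$$
- **(b)** Running $\tau$-transitions from $G$ until stability gives a distribution $\Theta^*$ that does not depend on the schedule. With $\omega$ ranging over couplings of $\pi$ and $\Theta^*$,
$$\mathbf d(D_\pi,G)=1-\max_\omega\sum_{t,X}\omega(t,X)\Pr[T_z=t\mid X].$$

*Proof.* Write $o$ for the output of $z$. All inputs are self-loops, available in every network with this topology. They can be answered without changing the cost, so we ignore them.

*Independence of the schedule.* Let $X$ be reachable from $G$. Resolve all its remaining probabilistic choices independently in advance. This is legitimate because each emitter runs at most once.

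In the resolved network, a node will broadcast in the current round exactly when its process is $\tau^j.!v.\mathsf{nil}$ for some $j\ge0$. A reception can neither create nor destroy such a process. All these broadcasts, and all pending internal actions, must occur before the next $\sigma$. All messages equal $v$, so a listener's state depends only on how many it has received.

Consequently, the first stable network reached by $\tau$-transitions and the network at the end of the round are both independent of the schedule. This proves the claim about $\Theta^*$. By induction on rounds, the number of $\sigma$-transitions before a future $o$ is also independent of the schedule. We take this number to be $\infty$ if there is no future $o$.

Let $\lambda_X$ be the law of this number. Then $\lambda_G$ is the law of $T_z$. Put $\lambda_\bot=0$, extend $\lambda$ linearly to distributions, and let $\infty\pm1=\infty$. A transition merely reveals some of the resolved choices, so:

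- **(G1)** If $X\xrightarrow\tau\Delta$, then $\lambda_X=\lambda_\Delta$.
- **(G2)** If $X\xrightarrow\sigma\Delta$, then $\lambda_X(0)=0$ and $\lambda_X(t+1)=\lambda_\Delta(t)$.
- **(G3)** If $X\xrightarrow o\Delta$, then $\lambda_X(0)=1$ and $\lambda_\Delta(\infty)=1$.

Every stable network enables exactly one of $o$ and $\sigma$.

*Upper bounds in (a).* Let $D_\infty$ be the all-$\mathsf{nil}$ network, and allow $t=\infty$.

First take $c(X,D_t)=1-\lambda_X(t)$. Answer $\tau$ by idling, and answer $\sigma$ or $o$ by the same label when $D_t$ enables it. By (G1)–(G3), the cost is preserved. If $D_t$ does not enable the label, then $\lambda_X(t)=0$ and $c$ is already $1$. Thus (2) applies.

Next take $c(D_t,X)=1-\lambda_X(t)$. To answer the transition of $D_t$, run $X$ to stability. Then perform the required label where possible and give up elsewhere. The stable networks that give up have $\lambda(t)=0$. By (G1)–(G3) the cost is $1-\lambda_X(t)$, so (2) applies again.

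*Lower bounds in (a).* We use induction on finite $t$.

For $\mathbf d(X,D_t)\ge1-\lambda_X(t)$, Lemma 3(a) and (G1) reduce the claim to stable $X$. If $X$ and $D_t$ enable different labels, their distance is $1$. If both enable $o$, the claimed bound is $0$. If both enable $\sigma$, use Lemma 3(a), (G2) and the induction hypothesis.

Now consider $\mathbf d(D_t,X)$. By (G1) and (G3), a weak $o$-transition of $X$ has mass at most $\lambda_X(0)$ outside $\bot$. This settles $t=0$. For $t>0$, (G1) and (G2) show that every $\overline X\Rightarrow_\sigma\Theta$ satisfies $\lambda_\Theta(t-1)\le\lambda_X(t)$. By induction, its cost against $D_{t-1}$ is at least $1-\lambda_X(t)$.

*Proof of (b).* The only non-input transition of $D_\pi$ is a $\tau$-transition to $\sum_t\pi_t\overline{D_t}$. By the fixed-point equation and (2),
$$\mathbf d(D_\pi,G)=\inf_{\overline G\Rightarrow_\tau\Theta}K_{\mathbf d}\Big(\sum_t\pi_t\overline{D_t},\ \Theta\Big).$$
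We proved $\mathbf d(D_t,X)=1-\lambda_X(t)$ for all reachable $X$. So a coupling $\omega$ costs $1-\mathbb E_\omega\lambda_X(t)$.

Giving up never helps. Any response that does not give up can be continued to $\Theta^*$. Extend the coupling along this continuation, independently of $t$ given the current network. By (G1), its cost is unchanged. Hence $\Theta^*$ is optimal. Finally, $\lambda_X(t)=\Pr[T_z=t\mid X]$ on the support of $\Theta^*$. ∎

**Example.** The network $\mathrm{GSP}_3$ of [1] has routes $s_1\to z$ and $s_2\to n\to z$, with gossip probability $q$. Its specification has $\pi_1=q$ and $\pi_2=1-q$. Couple $t=1$ with the event that $s_1$ broadcasts. The objective in (b) is then $q+(1-q)q^2=\Pr[T_z<\infty]$, which is the largest possible value. Therefore
$$\mathbf d(\mathrm{DONE}_3,\mathrm{GSP}_3)=(1-q)(1-q^2).$$
The bound in [1] is larger by $q(1-q)$. At $q=0.9$ it is $0.109$, while the exact value is $0.019$.

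**Corollary 10.** Consider gossip networks with plain forwarders and emitters $\mathsf{snd}\langle x\rangle_{q_u}$ with rational $q_u$. Let $t$ be the least hop distance from a source to $z$. Computing $\mathbf d(D_t,G)$ is #P-hard, already for $t=2$. On the other hand, $1-\mathbf d(D_t,G)$ has a fully polynomial randomised approximation scheme (FPRAS).

*Proof.* Take a bipartite graph with $n$ vertices, none isolated. Make one side sources and the other side forwarders adjacent to a new node $z$. Set $q_z=1$ and all other $q_u=1/2$. Then $T_z\ne2$ exactly when the vertices with $\delta_u=0$ form an independent set. By Theorem 9, $2^n\mathbf d(D_2,G)$ is the number of independent sets. Counting independent sets in bipartite graphs is #P-complete [13].

For the approximation, keep only the links that increase the hop distance from the set of sources, directed accordingly. Then $T_z=t$ exactly when this acyclic graph has a route from a source to $z$ on which every $\delta_u=0$. Add a super-source, and split each node $u$ into an edge that is present with probability $q_u$. The probability of such a route is now a two-terminal reliability in a directed acyclic graph with independent edge failures. Feng and Guo [14, Theorem 1] give an FPRAS for that quantity. ∎
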